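# A short proof that there are no theta-shaped self-shrinking networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldi, Haus and Mantegazza proved that no regular planar network shaped like the letter Θ shrinks self-similarly under motion by curvature. Their proof uses interval arithmetic and the Abresch–Langer theorem on the monotonicity of a period function. We give a short, self-contained proof that uses neither. It rests on the fact that the 4/3 power of the curvature satisfies a homogeneous differential equation, which can be handled by one explicit monotone quantity and by Sturm comparison.

## 1. Introduction

A *shrinking arc* is a compact regular $C^2$ plane curve satisfying
$$\vec k+\gamma^\perp=0 .$$
A *regular Θ-shrinker* consists of three embedded shrinking arcs that have the same two endpoints, are otherwise disjoint, and meet at angles of $2\pi/3$ at both endpoints.

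**Theorem 1** (Baldi–Haus–Mantegazza [3]). *There are no regular Θ-shrinkers.*

We deduce this from a statement about a single cell.

**Theorem 2.** *Let $D$ be the bounded open region enclosed by a Jordan curve made of two shrinking arcs. If the interior angles $\alpha,\beta$ at the two corners lie in $[2\pi/3,\pi)$, then $0\in D$.*

*Proof of Theorem 1 from Theorem 2.* The complement of a regular Θ-shrinker has two bounded components. Each is enclosed by two of the arcs and has interior angles $2\pi/3$. The components are disjoint, so they cannot both contain the origin. ∎

### Previous work

Theorem 1 was conjectured, with numerical evidence, by Hättenschweiler [9]. It was proved in [3]; see also the accounts [4, 5]. The case $\alpha=\beta=2\pi/3$ of Theorem 2, for cells of regular shrinkers, is [3, Proposition 5.1]. Chang and Lue [6] quote it in their classification of shrinkers with two enclosed regions. I know of no proof other than that of [3], whose arXiv version is the one referred to here.

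That proof combines a case analysis of the three arcs with two substantial ingredients.

1. **An angle estimate** [3, Lemma 3.1]. This is a bound on a singular integral depending on a parameter. It is proved separately in three parameter ranges, using interval arithmetic. The middle range is divided into 2624 subintervals.
2. **The Abresch–Langer theorem** [1] that the period of the curvature along a shrinking curve is a monotone function of the energy.

### What is new

The contribution of this paper is the proof.

- The first ingredient is replaced by Lemma 3. It implies the angle estimate, in the equivalent form given in [3, Remark 3.2]. Its proof is one differentiation and the AM–GM inequality, with no parameter and no numerical approximation.
- The second ingredient is replaced by a direct Sturm comparison of the two sides of a cell.
- Only one cell is examined, and its two angles need not be equal.

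Beyond calculus and basic ODE theory, we use only elementary plane topology, the theorem of turning tangents, and the following classical fact.

**Sturm's comparison theorem.** *Let $v''+Vv=0$ and $\tilde v''+\tilde V\tilde v=0$ on $[t_0,t_1]$, with continuous coefficients. If $t_0,t_1$ are consecutive zeros of $v$, and $\tilde V>V$ on $(t_0,t_1)$, then $\tilde v$ has a zero in $(t_0,t_1)$.*

**Borrowed ideas.** Equation (1) below is classical [1, 8], and the variables $(r,\psi)$ are those of [6, 7]. Splitting an outer arc at its farthest point from the origin is the strategy of [3]. Statements similar to Step 2 of Section 4 occur in [3] and [6]. I recall identity (4) from the standard proof that the circle is the only embedded closed shrinker (see [10]), and the use of powers of the support function in period estimates from Andrews [2].

## 2. The equations

Let $s$ be arclength on a shrinking arc, $\tau=\gamma_s$ the unit tangent, and $k$ the signed curvature. The shrinker equation says that $k=\det(\gamma,\tau)$. Hence the arc is smooth, and
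$$k_s=k\langle\gamma,\tau\rangle,\qquad \langle\gamma,\tau\rangle_s=1-k^2 .$$
By the first equation, either $k\equiv0$ and the arc lies on a line through the origin, or $k$ never vanishes and the arc avoids the origin.

In the second case, orient the arc so that $k>0$. Let $(r,\phi)$ be polar coordinates along it, with $\phi$ continuous and real-valued. Let $\psi\in(0,\pi)$ be the angle from $\gamma$ to $\tau$. The tangent angle $\theta=\phi+\psi$ satisfies $\theta_s=k$, so we may use it as the parameter. Writing $'=d/d\theta$, we get $k'=\langle\gamma,\tau\rangle$ and
$$k''+k=\frac1k . \tag{1}$$
The other quantities are determined by $k$:
$$r^2=k^2+k'^2,\qquad \cot\psi=\frac{k'}{k},\qquad \phi=\theta-\psi . \tag{2}$$
Differentiating (2) and using (1) gives
$$\psi'=1-\frac1{r^2},\qquad \phi'=\frac1{r^2},\qquad \frac{d\log r}{d\phi}=\cot\psi . \tag{3}$$

The quantity $k'^2+k^2-2\log k$ is constant. It bounds $k$, $1/k$ and $k'$, so every positive solution of (1) extends to a positive solution on $\mathbb R$. We extend $r,\psi,\phi$ by (2), and then (3) holds on $\mathbb R$.

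Now put $v=k^mk'$ for a real number $m$. By (1), $v'=mk^{m-1}k'^2+k^{m-1}-k^{m+1}$. Differentiating again gives
$$v''+\Big(3m+1-\frac{3m-1}{k^2}+m(1-m)\cot^2\psi\Big)v=0 .$$
We need the cases $m=1$ and $m=1/3$:
$$v''+\Big(4-\frac2{k^2}\Big)v=0\qquad\text{for } v=kk', \tag{4}$$
$$v''+\Big(2+\frac29\cot^2\psi\Big)v=0\qquad\text{for } v=k^{1/3}k'=k^{4/3}\cot\psi . \tag{5}$$
In terms of $u=k^{4/3}$, equation (5) reads
$$u'''+2u'+\frac{u'^3}{8u^2}=0 . \tag{6}$$
This equation is homogeneous in $u$, which lets us treat all solutions of (1) at once.

## 3. The angle estimate

**Lemma 3.** *If $k$ is a positive nonincreasing solution of (1) on $[0,2\pi/3]$, then $|k'/k|\le\sqrt3/4$ at $\theta=2\pi/3$.*

*Proof.* On $[0,2\pi/3]$ put
$$c=\cos\theta,\qquad w=\frac{\sin\theta}{2+c},\qquad f=(1+2c)\,w,\qquad h=2(1-c)\,w^3 .$$
Let $u=k^{4/3}$ and $Q=-u'/u\ge0$. We claim that
$$W=fu''-f'u'+hu$$
is nondecreasing. By (6),
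$$\frac{W'}{u}=\frac18fQ^3-(h-f''-2f)\,Q+h' . \tag{7}$$

To compute the coefficients, put $g=(1-c)/(2+c)^2$. Then $f,g\ge0$, and
$$w^2=(1+c)g,\qquad w'=\frac{1+2c}{(2+c)^2},\qquad w''=-2gw,\qquad f=2\sin\theta-3w .$$
It follows that $f''+2f=-2gw(1+4c+c^2)$ and $h=2gw(1-c^2)$. Thus
$$h-f''-2f=4gf . \tag{8}$$

Write $a=1+2c\ge0$. Then $f^2=\frac12a^2(1+a)g$. Also, dropping the term $c^2$ in the last step,
$$h'=2w^3\sin\theta+6(1-c)w^2w'=2(1+c)(5+9c+c^2)\,g^2\ \ge\ \tfrac12(1+a)(1+9a)\,g^2 .$$
In particular $h'\ge 0$. Since
$$(1+a)(1+9a)^2=153a^2+9a(1-3a)^2+10a+1\ \ge\ 153a^2,$$
we obtain $h'^2\ge\frac{153}{2}g^3f^2$. The AM–GM inequality now gives
$$\frac18fQ^3+\frac{h'}2+\frac{h'}2\ \ge\ 3\Big(\frac{fh'^2}{32}\Big)^{1/3}Q\ \ge\ \frac34\sqrt[3]{153}\;gfQ\ \ge\ 4gfQ ,$$
because $27\cdot153=4131>4096=16^3$. By (7) and (8), $W'\ge0$, as claimed.

At $\theta=0$ we have $(f,f',h)=(0,1,0)$. At $\theta=2\pi/3$ we have $(f,f',h)=(0,-1,1/\sqrt3)$. Therefore
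$$0\le-u'(0)=W(0)\le W(2\pi/3)=u'(2\pi/3)+\frac{u(2\pi/3)}{\sqrt3}.$$
So $Q(2\pi/3)\le1/\sqrt3$. Since $|k'/k|=\frac34Q$, the lemma follows. ∎

## 4. Proof of Theorem 2

Suppose that $0\notin D$. Orient $\partial D$ counterclockwise. By the theorem of turning tangents,
$$\int_{\partial D}k\,ds=2\pi-(\pi-\alpha)-(\pi-\beta)=\alpha+\beta\ \ge\ \frac{4\pi}3 . \tag{9}$$
So $k>0$ on at least one of the two arcs. Call it $\gamma_1$. Label the corners so that $\gamma_1$ runs from $A$, where the angle is $\alpha$, to $B$, where the angle is $\beta$. Parametrize $\gamma_1$ by $\theta\in[\theta_A,\theta_B]$.

Let $\gamma_2$ be the other arc, **reoriented so that it also runs from $A$ to $B$**. The tangents of the two arcs then make the angle $\alpha$ at $A$ and the angle $\beta$ at $B$. Subscripts $1,2$ will refer to the two arcs.

### Step 1. The arc $\gamma_1$ satisfies
$$\theta_B-\theta_A\ge\frac{4\pi}3,\qquad \psi_1(A)\le\frac\pi3,\qquad \psi_1(B)\ge\frac{2\pi}3 . \tag{10}$$

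*Case (a): $0\in\partial D$.* The arc $\gamma_1$ avoids the origin, so $\gamma_2$ is a segment with the origin in its interior. Hence $\psi_1(A)=\pi-\alpha$ and $\psi_1(B)=\beta$. By (9), $\theta_B-\theta_A=\alpha+\beta$. This proves (10). It also shows that $\phi_1=\theta-\psi_1$ increases by exactly $\pi$ along $\gamma_1$.

*Case (b): $0\notin\overline D$.* The curve $\partial D$ has winding number zero about the origin. So $\phi$ increases by the same positive amount along both arcs, and therefore $k>0$ on $\gamma_2$ as well. Choose the same value of $\phi$ at $A$ for both arcs. They are then polar graphs $r=R_1(\phi)$ and $r=R_2(\phi)$ over a common interval $[\phi_A,\phi_B]\subset\mathbb R$.

The arcs meet only at their endpoints, so $R_1-R_2$ has no zero in $(\phi_A,\phi_B)$. Since $k\,ds=d\theta=r^2d\phi$, equation (9) says that $\int(R_1^2-R_2^2)\,d\phi>0$. Hence
$$R_1>R_2\quad\text{on }(\phi_A,\phi_B). \tag{11}$$
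By the last formula in (3), $\psi_1\le\psi_2$ at $A$ and $\psi_1\ge\psi_2$ at $B$. Therefore
$$\psi_1(A)=\psi_2(A)-\alpha<\frac\pi3,\qquad \psi_1(B)=\psi_2(B)+\beta>\frac{2\pi}3 .$$
Finally, (9) gives $\theta_B-\theta_A=\alpha+\beta+\int_{\gamma_2}k\,ds>4\pi/3$. This proves (10).

### Step 2. The function $k_1'$ has exactly one zero in $[\theta_A,\theta_B]$.

By (2) and (10), $k_1'(\theta_A)>0>k_1'(\theta_B)$. The zeros of $k_1'$ are simple, because $k_1k_1'$ is a nontrivial solution of the linear equation (4). So their number is finite and odd.

Suppose there is more than one, and let $\theta_-<\theta_0<\theta_+$ be the first three. Then $\psi_1=\pi/2$ at these three points, and
$$\psi_1>\frac\pi2\ \text{ on }(\theta_-,\theta_0),\qquad \psi_1<\frac\pi2\ \text{ on }(\theta_0,\theta_+).$$

*Case (a).* Apply Sturm's theorem to (4) and $\tilde v=\sin 2(\theta-\theta_0)$. It shows that both intervals are longer than $\pi/2$. Hence $\phi_1(\theta_+)-\phi_1(\theta_-)=\theta_+-\theta_->\pi$. This is impossible, since the total increase of $\phi_1$ is $\pi$.

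*Case (b).* Extend $k_2,r_2,\psi_2,\phi_2$ to all $\theta\in\mathbb R$ as in Section 2. We compare the two curves at equal values of $\theta$, by setting
$$\delta(\theta)=\psi_1(\theta)-\psi_2(\theta)=\phi_2(\theta)-\phi_1(\theta),\qquad \theta\in(\theta_A,\theta_B).$$
If $\delta(\theta)=0$, then $\phi_2(\theta)=\phi_1(\theta)\in(\phi_A,\phi_B)$. Since $\phi_2$ is strictly increasing on $\mathbb R$, this $\theta$ belongs to the parameter interval of the original arc $\gamma_2$. So $r_1(\theta)>r_2(\theta)$ by (11), and (3) gives
$$\delta'(\theta)=\frac1{r_2^2}-\frac1{r_1^2}>0 .$$
Thus $\delta$ has positive derivative at each of its zeros. There are two possibilities.

- If $\delta(\theta_0)\ge0$, then $\delta>0$ on $J=(\theta_0,\theta_+)$. So $\psi_2<\psi_1<\pi/2$ on $J$.
- If $\delta(\theta_0)<0$, then $\delta<0$ on $J=(\theta_-,\theta_0)$. So $\psi_2>\psi_1>\pi/2$ on $J$.

Either way,
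$$\cot^2\psi_2>\cot^2\psi_1>0\quad\text{on }J .$$
The endpoints of $J$ are consecutive zeros of $k_1^{4/3}\cot\psi_1$. By (5) and Sturm's theorem, $k_2^{4/3}\cot\psi_2$ has a zero in $J$. This contradicts the last inequality, and Step 2 is proved.

### Step 3. Conclusion.

By Step 2, $k_1$ increases on an interval $[\theta_A,\theta_*]$ and decreases on $[\theta_*,\theta_B]$. By (10), one of these intervals has length at least $2\pi/3$. So one of the functions
$$t\mapsto k_1\big(\theta_A+\tfrac{2\pi}3-t\big),\qquad t\mapsto k_1\big(\theta_B-\tfrac{2\pi}3+t\big)$$
is a positive nonincreasing solution of (1) on $[0,2\pi/3]$.

Lemma 3 gives $|\cot\psi_1|\le\sqrt3/4$ at $A$ or at $B$. But (10) gives $|\cot\psi_1|\ge\sqrt3/3$ at both points. This contradiction proves Theorem 2, and with it Theorem 1. ∎
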